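\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newcommand{\proof}{\noindent Proof: }
\newcommand{\fin}{\hfill$\blacktriangleright$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\lp}{\mathcal L}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Ca}{\operatorname{Cap}}
\numberwithin{equation}{section}
\title{Subextension of plurisubharmonic functions\\
and the singular Monge-Amp\`ere mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
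\begin{document}
\maketitle

\section{Introduction}

El Mir showed in 1980 that a plurisubharmonic (psh) function $v$, even after its domain is shrunk, need not have a global subextension, that is, a minorant which is psh on all of $\C^n$. He also showed that $h\circ v$ has one for suitable convex increasing functions $h$ ([El]). In 1984 Alexander and Taylor ([Al-Ta]) obtained the sufficient condition
\begin{equation}\label{AT}
\int_1^{\infty}|h(-t)|\,t^{-1-1/n}\,dt<\infty .
\end{equation}

Cegrell and Zeriahi later subextended the functions of Cegrell's class $\F(\Omega)$ to larger hyperconvex domains ([Ce-Ze]). The main theorem of Cegrell, Ko\l odziej and Zeriahi in [CKZ 1] gives every $\f\in\F(\Omega)$ a global subextension in the Lelong class $\lp_\gamma$, where $\gamma^n$ is the total Monge-Amp\`ere mass of $\f$. For functions of finite $p$-energy, $p>0$, they obtained arbitrarily small $\gamma$. Benelkourchi treated weighted energy classes under an integral condition on the weight ([Ben], Section 6). Maximal subextensions and the case of compact K\"ahler manifolds were studied in [CKZ 2].

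These are all sufficient conditions. Lower bounds for $\gamma$ have been studied mainly for finitely many logarithmic poles, where they lead to Nagata's conjecture (see [Co-Gu], [Ni], and [Te] for an account of its recent proof by OpenAI).

In this paper we improve the theorem of [CKZ 1] and prove a converse which applies to every psh function. The total mass can be replaced by the \emph{singular mass}
$$\tau(\f):=\int_{\{\f=-\infty\}}(dd^c\f)^n,$$
and this is the right quantity. More precisely, let $\gamma_\Phi(\f)$ be the infimum of the growths of the global subextensions of $\f\in\F(\Omega)$ in the holomorphic coordinates $\Phi$. We show that
\begin{equation}\label{main}
2^{1-n}\,\tau(\f)\ \le\ \gamma_\Phi(\f)^n\ \le\ \tau(\f).
\end{equation}
The upper bound holds for every $\Phi$, the lower bound holds for generic $\Phi$, and both constants are sharp. We also show that a psh function outside the domain of definition of the Monge-Amp\`ere operator has, in generic coordinates, no global subextension of any growth. So this domain is characterized by the subextension property.

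The paper is arranged as follows.

Section 2 collects the known results that we use. In Section 3 we prove the upper bound in (\ref{main}), which is a short deduction from [CKZ 1].

In Section 4 we estimate the Monge-Amp\`ere mass of functions whose sublevel sets are small on a family of hyperplanes.

In Section 5 we construct subextensions of this kind and prove the converse, Theorem 5.2, which is our main result. The construction uses Demailly's way of passing from psh functions to polynomials, and Chebyshev constants in the manner of Zakharyuta ([Za]). Deforming a polynomial together with a generic parameter is an idea familiar from [EKL].

In Section 6 we deduce the definitive form of the theorem of El Mir and Alexander-Taylor: the necessary and sufficient condition on $h$ is
$$\int_1^\infty|h(-t)|^n\,t^{-2}\,dt<\infty .$$

\section{Plurisubharmonic functions with a well defined Monge-Amp\`ere measure}

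Throughout, $n\ge2$ and psh functions are not identically $-\infty$. We put $|z|=\max_i|z_i|$ and $D_\rho=\{|z|<\rho\}$, and normalize $d^c$ so that $(dd^c\log|z|)^n=\delta_0$. The Lelong class $\lp_\gamma$ consists of the $u\in PSH(\C^n)$ with $u\le\gamma\log^+|z|+O(1)$.

If $u\in\lp_\gamma$ and $\max_{\ov D_1}u=0$, then $u\le\gamma\log^+|z|$. By Hartogs' lemma, if $u_j\in\lp_\gamma$ and $\max_Ku_j=c$ on a fixed non-pluripolar compact set $K$, then $u=(\limsup u_j)^*$ lies in $\lp_\gamma$ and $\max_Ku\ge c$. For smooth $u_i\in\lp_{\gamma_i}$ one has (see [Kl], Chapter 5)
\begin{equation}\label{tot}
\int_{\C^n}dd^cu_1\wedge\dots\wedge dd^cu_n\le\gamma_1\cdots\gamma_n .
\end{equation}

Let $\Omega\Subset\C^n$ be hyperconvex. The class $\E_0(\Omega)$ consists of the bounded psh functions with boundary values zero and finite Monge-Amp\`ere mass. The class $\F(\Omega)$ consists of the limits of decreasing sequences in $\E_0(\Omega)$ with bounded masses, and $\F^a(\Omega)$ of those whose measure vanishes on pluripolar sets. For any open set $\Omega$, we write $\D(\Omega)$ for the domain of definition of the Monge-Amp\`ere operator. Its elements are the psh functions which agree locally, up to a constant, with a function of a class $\F$ ([Ce], [B\l]). We need the following facts.

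\medskip
\noindent(a) ([Ce], [B\l].) The class $\D$ is invariant under biholomorphisms, and a psh majorant of a function in $\D$ is in $\D$. Mixed products $dd^cu_1\wedge\dots\wedge dd^cu_q$ of functions in $\D$ are well defined, multilinear, and continuous along decreasing sequences. If $u\in\D$ is negative, then $|u|^{n/2}\in W^{1,2}_{loc}$; this is the case $p=0$ of the criterion in [B\l], Theorem 1.1.

\medskip
\noindent(b) ([Ce].) For $u\in\F(\Omega)$ put $m(u)=(\int_\Omega(dd^cu)^n)^{1/n}$. Then $m$ is subadditive. If $v$ is psh and $u\le v\le0$, then $v\in\F(\Omega)$ and $m(v)\le m(u)$. A decreasing sequence $u_j\in\F(\Omega)$ with $m(u_j)$ bounded has a limit $u\in\F(\Omega)$, and $m(u)=\lim m(u_j)$.

\medskip
\noindent(c) ([Ce], Lemma 5.14 and Theorem 5.15.) Every finite positive measure vanishing on pluripolar sets equals $(dd^c\psi)^n$ for some $\psi\in\F^a(\Omega)$. If $u\in\F^a(\Omega)$, $v\in\F(\Omega)$ and $(dd^cv)^n\ge(dd^cu)^n$, then $v\le u$.

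\medskip
\noindent(d) ([Kh-Ph], Theorem 4.1; [ACCP], Section 4.) Let $u,v\in\D$, and let $T$ be a mixed product of $n-1$ functions in $\D$. Then $dd^c\max(u,-s)\wedge T=dd^cu\wedge T$ on $\{u>-s\}$. If $u\ge v$, then $dd^cu\wedge T\le dd^cv\wedge T$ on $\{u=-\infty\}$. If $u$ is locally bounded, then $dd^cu\wedge T$ vanishes on pluripolar sets.

\medskip
\noindent(e) ([CKZ 1], Theorem 5.1.) If $\f\in\F(\Omega)$, there is $u\in\lp_{m(\f)}$ with $\max_{\ov\Omega}u=0$ and $u\le\f$ on $\Omega$.

\medskip
\noindent(f) (Ohsawa-Takegoshi theorem, see [De 2].) If $w\in PSH(\C^n)$ and $w(p)=0$, there is an entire function $f$ with $f(p)=1$ and
$$\int_{\C^n}|f|^2e^{-2w}(1+|z-p|^2)^{-n-1}dV\le C_n .$$

We use the Chern-Levine-Nirenberg (CLN) inequalities and the Bedford-Taylor convergence theorem as stated in [De 1], Chapter III. In particular, if $K\Subset D\Subset\C^q$ and $w\in PSH^-(D)$, then
\begin{equation}\label{cln}
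\Ca(K\cap\{w<-s\};D)\le C\,\|w\|_{L^1(D)}/s .
\end{equation}
For a bounded psh function $\psi$, Demailly's inequality says that $(dd^c\max(\psi,-t))^q\ge(dd^c\psi)^q$ on $\{\psi\ge-t\}$. So if $\psi\le0$ on $D$ and $\psi\ge-t$ on a Borel set $E$, then
\begin{equation}\label{cap}
\int_E(dd^c\psi)^q\le t^q\Ca(E;D).
\end{equation}

Finally, let $\omega\Subset\Omega$ be open, with $\Omega$ hyperconvex. The \emph{envelope} of $\psi\in PSH^-(\Omega)$ for the pair $(\omega,\Omega)$ is
$$\tilde\psi=\sup\{w\in PSH^-(\Omega):w\le\psi\text{ on }\omega\}.$$
It is psh and $\tilde\psi\ge\psi$, with equality on $\omega$. If $\psi$ is bounded, then $\tilde\psi\in\E_0(\Omega)$ and $(dd^c\tilde\psi)^n$ is carried by $\ov\omega$. In general, the envelopes of $\max(\psi,-j)$ decrease to $\tilde\psi$. If their masses stay bounded, then $\tilde\psi\in\F(\Omega)$, and hence $\psi\in\D(\omega)$.

\section{Global subextension with growth given by the singular mass}

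The case $t=0$ of the following theorem is (e).

\begin{thm}
Let $\Omega\Subset\C^n$ be hyperconvex, $\f\in\F(\Omega)$ and $t\ge0$. Define $\gamma\ge0$ by
$$\gamma^n=\int_{\{\f<-t\}}(dd^c\f)^n .$$
Then there is $u\in\lp_\gamma$ with $\max_{\ov\Omega}u=-t$ and $u\le\f$ on $\Omega$.
\end{thm}
\proof For $j>t$ let $\f_j=\max(\f,-j)\in\F^a(\Omega)$ and $\mu_j={\bf1}_{\{\f<-t\}}(dd^c\f_j)^n$. The measures $(dd^c\f_j)^n$ and $(dd^c\f)^n$ agree on $\{\f\ge-t\}$ by (d), and $m(\f_j)\le m(\f)$. Hence $\mu_j(\Omega)\le\gamma^n$.

By (c) there is $\psi_j\in\F^a(\Omega)$ with $(dd^c\psi_j)^n=\mu_j$. By Demailly's inequality, $g_j=\psi_j+\max(\f_j,-t)$ satisfies
$$(dd^cg_j)^n\ge\mu_j+{\bf1}_{\{\f\ge-t\}}(dd^c\f_j)^n=(dd^c\f_j)^n .$$
So (c) gives $\psi_j-t\le g_j\le\f_j$. By (e) there is $u_j\in\lp_\gamma$ with $\max_{\ov\Omega}u_j=0$ and $u_j\le\psi_j$ on $\Omega$. Then $u=(\limsup u_j)^*-t$ lies in $\lp_\gamma$, satisfies $u\le\f$ on $\Omega$, and has $\max_{\ov\Omega}u\ge-t$. Subtracting a nonnegative constant gives equality. \fin

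Letting $t\to\infty$, we obtain the following.

\begin{cor}
Every $\f\in\F(\Omega)$ has a subextension in $\lp_\gamma$ whenever $\gamma>\tau(\f)^{1/n}$. In particular, every $\f\in\F^a(\Omega)$ has a subextension in $\lp_\ep$ for every $\ep>0$.
\end{cor}

\section{Plurisubharmonic functions with small sublevel sets on hyperplanes}

Let $\mathcal H$ be the family of hyperplanes $H=\{z_i=\zeta\}$ with $1\le i\le n$ and $2\le|\zeta|\le5$.

\begin{defn}
For $A>0$, let $\T_A$ be the set of $W\in PSH(\C^n)$ such that $W\le-1$ on $D_7$ and
$$\Ca\big(H\cap\ov D_5\cap\{W<-s\};H\cap D_6\big)\le Ae^{-s/A}\qquad(H\in\mathcal H,\ s>0),$$
where the capacity is taken in dimension $n-1$.
\end{defn}

Put $S_i=\{z\in D_5:|z_i|>2\}$ and $\Theta=\sum_i{\bf1}_{S_i}\,dd^c|z_i|^2$. We use cut-off functions $\chi(z)=\prod_i\theta(z_i)$, where $0\le\theta\le1$ is smooth, has compact support in the open disc of radius $5$, and equals $1$ near the closed disc of radius $2$. The $(i,j)$ coefficients of $dd^c\chi$ and of $d\chi\wedge d^c\chi$ vanish outside $S_i\cap S_j$. Therefore
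\begin{equation}\label{cut}
\pm dd^c\chi\le C\Theta,\qquad d\chi\wedge d^c\chi\le C\Theta .
\end{equation}

\begin{lem}
Let $W\in\T_A$ and $\psi\in PSH(D_7)$, with $W\le\psi\le0$. Then the envelope $\tilde\psi$ for the pair $(D_3,D_7)$ lies in $\F(D_7)$, and
\begin{equation}\label{mass}
\int_{D_7}(dd^c\tilde\psi)^n\le C\big(t^{n-1}\|\psi\|_{L^1(D_6)}+t^{-2}\big)\qquad(t\ge1),
\end{equation}
where $C$ depends only on $n$ and $A$. In particular $W\in\D(D_3)$.
\end{lem}
\proof First let $g$ be smooth and psh near $\ov D_6$, with $W\le g\le0$. Split $H\cap\ov D_5$ into the sets $\{W\ge-2\}$ and $\{-2^{l+1}\le W<-2^l\}$, $l\ge1$, and a set of capacity zero. By (\ref{cap}),
$$\int_{H\cap\ov D_5}|W|^3(dd^cg)^{n-1}\le C+A\sum_{l\ge1}2^{(l+1)(n+2)}e^{-2^l/A}\le C .$$
Integrating in $\zeta$ and summing over $i$, we get
\begin{equation}\label{mom}
\int|W|^3\,\Theta\wedge(dd^cg)^{n-1}\le C .
\end{equation}

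Choose $\chi$ equal to $1$ on $D_4$. By Stokes' theorem and (\ref{cut}),
$$\int_{D_4}(dd^cg)^n\le\int g\,dd^c\chi\wedge(dd^cg)^{n-1}\le C\int|g|\,\Theta\wedge(dd^cg)^{n-1}.$$
By (\ref{mom}), the set $\{W<-t\}$ contributes at most $Ct^{-2}$ to the last integral. The set $\{W\ge-t\}$ lies in the open set where $g>-t-1$. There we may replace $dd^cg$ by $dd^c\max(g,-t-1)$, and the CLN inequality bounds this part by $Ct^{n-1}\|g\|_{L^1(D_6)}$.

Now let $\psi_j$ be the envelope of $\max(\psi,-j)$. Its standard regularizations $g$ satisfy $W\le\psi\le g\le0$ near $\ov D_6$, so the estimate applies to them and $\|g\|_{L^1(D_6)}\le\|\psi\|_{L^1(D_6)}$. Since $(dd^c\psi_j)^n$ is carried by $\ov D_3$, its mass is at most the right side of (\ref{mass}). It remains to let $j\to\infty$. \fin

The next lemma is an inequality of B\'ezout type. Only one of the two functions is assumed to lie in $\D$.

\begin{lem}
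Let $W\in\T_A\cap\lp_b$ and $u\in\lp_a$, with $u\le-1$ on $D_7$. Put $v=\max(u,W)$ and $T=(dd^cW)^{n-1}$ on $D_3$. Then
$$\int_{D_2\cap\{v=-\infty\}}dd^cv\wedge T\le ab^{n-1}.$$
\end{lem}
\proof On $D_3$ the current $T$ is the limit of $(dd^cW_j)^{n-1}$, where $W_j\in\lp_b$ are the standard regularizations of $W$. The functions $|W|^3{\bf1}_{S_i}$ are lower semicontinuous. So (\ref{mom}) shows that $\sigma=|W|^3\,\Theta\wedge T$ is a finite measure on $D_3$. By (d), it vanishes on $\{u=-\infty\}$.

Choose $\chi$ with support in $D_3$. For $s>1$ put $u_s=\max(u,-s)$ and $v_s=\max(v,-s)$. Let $f$ and $g$ be standard regularizations of $u_s$ and $v_s$. On $D_3$ we have $u_s\le f\le-1$ and $\max(W,-s)\le g\le-1$. Integration by parts gives
\begin{multline*}
\int\chi(-f)\,dd^cg\wedge T=\int\chi(-g)\,dd^cf\wedge T\\
+\int fg\,dd^c\chi\wedge T+2\int f\,d\chi\wedge d^cg\wedge T .
\end{multline*}
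The first term on the right is at most $s\,ab^{n-1}$, by (\ref{tot}) applied to $f$ and $W_j$. The second is at most $C\int|u_s|\,d\sigma$, by (\ref{cut}).

For the third, note that $-1/g$ is psh with values in $(0,1]$, and that $dd^c(-1/g)\ge2|g|^{-3}dg\wedge d^cg$. By the CLN inequality, the integral of $|g|^{-3}dg\wedge d^cg\wedge T$ over the support of $\chi$ is bounded independently of $s$ and of the regularization. By the Cauchy-Schwarz inequality and (\ref{cut}), the third term is then at most $C(\int u_s^2\,d\sigma)^{1/2}$.

Remove the regularization and divide by $s$. Since $u_s=-s$ on $\{v\le-s\}$, we obtain
$$\int_{\{v\le-s\}}\chi\,dd^cv_s\wedge T\le ab^{n-1}+C\int\frac{|u_s|}{s}\,d\sigma+C\Big(\int\frac{u_s^2}{s^2}\,d\sigma\Big)^{1/2}.$$
The last two terms tend to $0$ as $s\to\infty$, by dominated convergence. By (d), the left side equals
$$\int\chi\,dd^cv_s\wedge T-\int_{\{v>-s\}}\chi\,dd^cv\wedge T ,$$
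and by (a) this tends to $\int_{\{v=-\infty\}}\chi\,dd^cv\wedge T$. \fin

\section{Global subextension in generic coordinates}

Let $\Omega\Subset G$ be bounded domains in $\C^n$. Let $X$ be the Banach space of bounded holomorphic maps $\Psi:G\to\C^n$, with $\|\Psi\|=\sup_G|\Psi|$. The maps which are injective on a neighbourhood of $\ov\Omega$ form an open set $\U\subset X$. A property holds for \emph{generic} $\Phi\in\U$ if it fails only on a meagre set. By Baire's theorem it then holds for maps arbitrarily close to the identity.

Put $\U_1=\{\Psi\in\U:\|\Psi\|<1\}$. A closed ball $\K$ of $X$ contained in $\U_1$ is compact for locally uniform convergence on $G$. In particular, the Jacobians of its elements are uniformly bounded away from zero on $\ov\Omega$.

The heart of the matter is the following construction. If subextensions exist throughout a ball of coordinate systems, then in one of these systems there is a subextension of the kind studied in Section 4.

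\begin{prop}
Let $\K\subset\U_1$ be a closed ball, let $\omega\subset\Omega$ be a domain, and let $0<\gamma<b/2$. There is a constant $A$, depending only on these data, with the following property.

Let $\f\in PSH(\omega)$. Suppose that for every $\Psi\in\K$ there is $u\in\lp_\gamma$ with $\max_{\ov D_1}u=0$ and $u\circ\Psi\le\f$ on $\omega$. Then there are $\Phi\in\K$ and $W\in\T_A\cap\lp_b$ with $W\circ\Phi\le\f$ on $\omega$.
\end{prop}
\proof Let $\K$ have centre $\Psi_0$ and radius $\ep$, and fix $0<\nu_0<\min(1/2,\,b/2-\gamma)$. The constants $C$ below are independent of $\f$ and of the parameters $k,\nu,H$.

\medskip
1) \emph{Choice of the coordinates.} Let $k$ be a large integer and $d=\lfloor bk/2\rfloor$. Let $V$ be the space of polynomials of degree at most $d$, and $N=\dim V$. With $\f_k=\max(\f,-k)$, each $\Psi\in X$ defines a Hilbert norm on $V$ by
$$\|P\|_\Psi^2=\int_{D_2}|P|^2dV+\int_\omega|P\circ\Psi|^2e^{-2k\f_k}dV .$$
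This is the norm of the vector $\Lambda_\Psi P=(P,\,e^{-k\f_k}P\circ\Psi)$ in $L^2(D_2)\oplus L^2(\omega)$. For a subspace $E\subset V$ with a basis $e_1,\dots,e_q$, put
$$\Delta_E(\Psi)=\|\Lambda_\Psi e_1\wedge\dots\wedge\Lambda_\Psi e_q\|>0 .$$
A change of basis multiplies $\Delta_E$ by a constant. The exterior product is a polynomial in $\Psi$ of degree at most $dq$, with values in a Hilbert space.

By compactness, $\Delta_V$ attains its maximum on $\K$ at some $\Phi_k$. Bernstein's inequality on complex lines through $\Psi_0$ gives $\Delta_V(\Psi)\le(\|\Psi-\Psi_0\|/\ep)^{dN}\Delta_V(\Phi_k)$ for $\Psi\notin\K$. Hence
\begin{equation}\label{bern}
\log\Delta_V(\Psi)\le\log\Delta_V(\Phi_k)+\frac{dN}{\ep}\|\Psi-\Phi_k\|\qquad(\Psi\in X).
\end{equation}
The point is that the last term does not involve $\f$. We restrict $k$ to a subsequence along which $\Phi_k\to\Phi\in\K$ locally uniformly.

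\medskip
2) \emph{Chebyshev constants at $\Phi_k$.} Let $u$ be given by the hypothesis for $\Phi_k$, and choose $p\in\ov D_1$ with $u(p)=0$. Let $f$ be given by (f) for the weight $ku$. Since $u\le\gamma\log^+|z|$, the function $f$ is a polynomial of degree at most $k\gamma+1$, and $\int_{D_2}|f|^2\le e^{Ck}$. Since $u\circ\Phi_k\le\f_k$, a change of variables gives
$$\int_\omega|f\circ\Phi_k|^2e^{-2k\f_k}\le C\int_{D_1}|f|^2e^{-2ku}\le C .$$

List the monomials $e_\alpha=(z-p)^\alpha$, $|\alpha|\le d$, in order of nondecreasing degree $|\alpha|=\sum\alpha_i$. Let $t_\alpha(\Psi)$ be the distance, in the norm $\|\cdot\|_\Psi$, from $e_\alpha$ to the span of the later monomials.

Fix $0<\nu\le\nu_0$. For $|\alpha|\le\nu k$ and $k$ large, $fe_\alpha$ belongs to $V$ and equals $e_\alpha$ plus terms of higher degree. Therefore
\begin{equation}\label{cheb}
t_\alpha(\Phi_k)\le\|fe_\alpha\|_{\Phi_k}\le e^{Ck}\qquad(|\alpha|\le\nu k).
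\end{equation}
Let $V'$ be the span of the $e_\alpha$ with $|\alpha|>\nu k$. In the monomial bases, the Gram-Schmidt process gives
\begin{equation}\label{gs}
\Delta_V(\Psi)=\Delta_{V'}(\Psi)\prod_{|\alpha|\le\nu k}t_\alpha(\Psi).
\end{equation}

\medskip
3) \emph{Contracting a hyperplane.} Fix $H=\{z_i=\zeta\}\in\mathcal H$ and put $r=\nu^n$. For $|\lambda|\le r$ consider the rational map
$$Q_\lambda(z)=p+\frac{z_i-\zeta}{z_i-\zeta+\lambda}\,(z-p).$$
The map $Q_0$ is the identity, while for $\lambda\ne0$ the map $Q_\lambda$ sends all of $H$ to $p$. Since $|z_i-\zeta|\ge1$ on $D_1$, the maps $\Psi_\lambda=Q_\lambda\circ\Phi_k$ form a holomorphic disc in $X$, with $\|\Psi_\lambda-\Phi_k\|\le4r$.

By the maximum principle, there is $\lambda$ with $|\lambda|=r$ and $\Delta_{V'}(\Psi_\lambda)\ge\Delta_{V'}(\Phi_k)$. Let $N'\ge(\nu k)^n/n!$ be the number of $\alpha$ with $|\alpha|\le\nu k$. By (\ref{bern}), (\ref{cheb}) and (\ref{gs}),
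$$\sum_{|\alpha|\le\nu k}\log t_\alpha(\Psi_\lambda)\le CkN'+\frac{4r\,dN}{\ep}\le CkN',$$
because $r\,dN\le C\nu^nk^{n+1}$. So $t_\alpha(\Psi_\lambda)\le e^{Ck}$ for some $\alpha$ of degree $\mu\le\nu k$. Thus there is a polynomial
$$P(z)=\sum_{l=\mu}^dP_l(z-p),\qquad\|P\|_{\Psi_\lambda}\le e^{Ck},$$
where $P_l$ is homogeneous of degree $l$ and one coefficient of $P_\mu$ equals $1$. Since $p+D_1\subset D_2$, all coefficients of the $P_l$ are bounded by $e^{Ck}$.

Now define the polynomial
\begin{align*}
R_k(z)&=(z_i-\zeta+\lambda)^d(z_i-\zeta)^{-\mu}P(Q_\lambda(z))\\
&=\sum_{l=\mu}^d(z_i-\zeta)^{l-\mu}(z_i-\zeta+\lambda)^{d-l}P_l(z-p).
\end{align*}
The two expressions, and the bound $2d\le bk$, show that
\begin{equation}\label{up}
|R_k\circ\Phi_k|\le e^{Ck}|P\circ\Psi_\lambda|\ \text{ on }\omega,\qquad
\frac1k\log|R_k|\le b\log^+|z|+C\ \text{ on }\C^n .
\end{equation}

On $H\simeq\C^{n-1}$ we have $R_k=\lambda^{d-\mu}q$, where $q$ is the restriction of $P_\mu(z-p)$. As a polynomial in the $z_j-p_j$, $j\ne i$, it has degree at most $\nu k$. One of its coefficients is a power of $\zeta-p_i$, and so has modulus at least $1$. Hence the maximum $M_q$ of $|q|$ on the closed polydisc of radius $2$ in $\C^{n-1}$ is at least $1$. The function $v_k=(\nu k)^{-1}\log(|q|/M_q)$ lies in $\lp_1(\C^{n-1})$ and has maximum $0$ on that polydisc. Moreover
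\begin{equation}\label{low}
\frac1k\log|R_k|\ge\frac{nb}{2}\log\nu+\nu v_k\quad\text{on }H .
\end{equation}

\medskip
4) \emph{Passage to the limit.} Put $w_{H,\nu}=(\limsup_k\frac1k\log|R_k|)^*$. By (\ref{up}), $w_{H,\nu}\le b\log^+|z|+C$. By (\ref{low}) and upper semicontinuity,
$$w_{H,\nu}\ge\frac{nb}2\log\nu+\nu\,v_{H,\nu}\quad\text{on }H,$$
where $v_{H,\nu}=(\limsup v_k)^*$. By Hartogs' lemma, the functions $v_{H,\nu}$ lie in a fixed compact subset of $\lp_1(\C^{n-1})$.

Let $x\in\omega$, and let $B\Subset\omega$ be a ball centred at $x$. For large $k$ we have $\Phi(x)=\Phi_k(x_k)$, with $x_k\to x$. Apply the mean value inequality to $|P\circ\Psi_\lambda|^2$ at $x_k$. Together with (\ref{up}) and $\|P\|_{\Psi_\lambda}\le e^{Ck}$, it gives
$$\limsup_k\frac1k\log|R_k(\Phi(x))|\le C+\sup_B\f .$$
Shrinking $B$, and using the upper semicontinuity of $\f$, we get $w_{H,\nu}\circ\Phi\le\f+C$ on $\omega$.

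For a suitable constant $C'$, the function $W=(\sup_{H,\nu}w_{H,\nu})^*-C'$ therefore lies in $\lp_b$ and satisfies $W\le-1$ on $D_7$ and $W\circ\Phi\le\f$ on $\omega$. For $s$ larger than a constant, take $\nu=e^{-s/(nb)}$. On $H$ we then have $W\ge-s/2-C'+\nu v_{H,\nu}$, so that
$$H\cap\{W<-s\}\subset\{v_{H,\nu}<-1/\nu\}.$$
By (\ref{cln}), the part of this set in $\ov D_5$ has capacity at most $Ce^{-s/(nb)}$. Hence $W\in\T_A$ for a constant $A$ independent of $\f$. \fin

We can now prove the converse of the subextension theorem.

\begin{thm}
Let $\Omega\Subset G\Subset\C^n$ be domains and let $\f\in PSH(\Omega)$. The following holds for generic $\Phi\in\U$.

\noindent$(i)$ If $\f\notin\D(\Omega)$, there is no $u\in PSH(\C^n)$ with $u\circ\Phi\le\f$ on $\Omega$.

\noindent$(ii)$ If $\f\in\D(\Omega)$, and $u\in\lp_\gamma$ satisfies $u\circ\Phi\le\f$ on $\Omega$, then $\gamma^n\ge2^{1-n}\tau(\f)$.
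\end{thm}
\proof The exceptional sets are invariant under dilations of $\C^n$, so it suffices to show that they are meagre in $\U_1$. We use the following remark. Suppose that $\Psi_j\to\Psi$ in $\U_1$, and that the $u_j$ are psh, locally uniformly bounded above, and satisfy $u_j\circ\Psi_j\le\f$. Then $(\limsup u_j)^*\circ\Psi\le\f$, because $\Psi_j^{-1}\to\Psi^{-1}$ on $\Psi(\Omega)$ and $\f$ is upper semicontinuous.

\medskip
1) We first prove $(ii)$. Take $M\in\N$ and a rational $\gamma>0$ with $2^{n-1}\gamma^n<\tau(\f)$. Let $Z_{\gamma,M}$ be the set of $\Psi\in\U_1$ for which some $u\in\lp_\gamma$ satisfies $\max_{\ov D_1}u=-M$ and $u\circ\Psi\le\f$. These countably many sets cover the exceptional maps. They are closed in $\U_1$, by the remark and Hartogs' lemma.

Suppose that $Z_{\gamma,M}$ contains a closed ball $\K$. Choose $b>2\gamma$ with $\gamma b^{n-1}<\tau(\f)$. Proposition 5.1, applied to $\f+M$ on $\omega=\Omega$, gives $\Phi\in\K$ and $W\in\T_A\cap\lp_b$ with
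$$W\le\phi:=\f\circ\Phi^{-1}+M\quad\text{on }\Phi(\Omega)\subset D_1 .$$
Since $\Phi\in Z_{\gamma,M}$, there is also $u\in\lp_\gamma$ with $u\le\phi$, and we may assume $u\le-1$ on $D_7$. Put $v=\max(u,W)\le\phi$. Applying (d) to one factor at a time, we get
$$(dd^c\phi)^n\le dd^cv\wedge(dd^cW)^{n-1}\quad\text{on }\{\phi=-\infty\}\subset\{v=-\infty\}.$$
Lemma 4.3 now gives $\tau(\f)\le\gamma b^{n-1}$, a contradiction. So each $Z_{\gamma,M}$ is nowhere dense.

\medskip
2) To prove $(i)$, choose balls $\omega_0\Subset\omega\Subset\Omega$ with $\f\notin\D(\omega_0)$. We may assume $\f<0$ on $\omega$. Let $Z_M$ be the set of $\Psi\in\U_1$ for which some $u\in PSH^-(D_7)$ satisfies $\max_{\ov D_1}u\ge-M$ and $u\circ\Psi\le\f$. Again these sets are closed and cover the exceptional maps. Suppose that $Z_M$ contains a closed ball $\K$.

Let $\f_j\in\E_0(\omega)$ be the envelope of $\max(\f,-j)$ for the pair $(\omega_0,\omega)$, and put $m_j=m(\f_j)$. Then $m_j\to\infty$, since $\f\notin\D(\omega_0)$. The function $g_j=\f_j/m_j$ has Monge-Amp\`ere mass $1$, carried by $\ov\omega_0$.

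By (e), applied on each $\Psi(\omega)$ with $\Psi\in\K$, the function $g_j$ satisfies the hypothesis of Proposition 5.1 with $\gamma=1$. Taking $b=3$, we obtain $\Phi_j\in\K$ and $W_j\in\T_A$ with $W_j\circ\Phi_j\le g_j$ on $\omega$. Here $A$ does not depend on $j$.

Since $\Phi_j\in Z_M$, there are $u_j\in PSH^-(D_7)$, bounded in $L^1(D_6)$, with $u_j\circ\Phi_j\le\f$. By the definition of the envelope, $u_j\circ\Phi_j\le\f_j$ on $\omega$. So $\psi_j=\max(W_j,u_j/m_j)$ satisfies
$$W_j\le\psi_j\le0,\qquad\psi_j\circ\Phi_j\le g_j\ \text{ on }\omega,\qquad\|\psi_j\|_{L^1(D_6)}\to0 .$$
Let $\tilde\psi_j\in\F(D_7)$ be the envelopes of Lemma 4.2. In (\ref{mass}), let first $j$ and then $t$ tend to infinity. This shows that $m(\tilde\psi_j)\to0$.

Fix balls $\omega_0\Subset\omega_1\Subset\omega_2\Subset\omega$. After passing to a subsequence and renumbering, we may assume that $m(\tilde\psi_j)\le4^{-j}$, that $\Phi_j\to\Phi\in\K$ locally uniformly, and that
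$$\Phi_j(\ov\omega_0)\subset\Phi(\omega_1),\qquad\Phi(\omega_2)\subset\Phi_j(\omega)\qquad\text{for all }j .$$
By (b), $\sum2^j\tilde\psi_j\in\F(D_7)$. On $\Phi(\omega_2)$ this function is a minorant of $g=\sum2^jg_j\circ\Phi_j^{-1}$, so $g\in\D(\Phi(\omega_2))$ by (a). But multilinearity gives $(dd^cg)^n\ge2^{jn}(dd^c(g_j\circ\Phi_j^{-1}))^n$. Hence the compact set $\Phi(\ov\omega_1)$ has mass at least $2^{jn}$ for every $j$. This contradiction shows that $Z_M$ is nowhere dense. \fin

For $\Phi\in\U$ put
$$\gamma_\Phi(\f)=\inf\{\gamma>0:\ u\circ\Phi\le\f\text{ on }\Omega\text{ for some }u\in\lp_\gamma\}.$$
The class $\F$ and the singular mass are invariant under biholomorphisms. So Corollary 3.2 and Theorem 5.2 combine as follows.

\begin{cor}
Let $\Omega$ be hyperconvex and $\f\in\F(\Omega)$. Then $\gamma_\Phi(\f)^n\le\tau(\f)$ for every $\Phi\in\U$, and $\gamma_\Phi(\f)^n\ge2^{1-n}\tau(\f)$ for generic $\Phi\in\U$.
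\end{cor}

\begin{cor}
For a psh function $\f$ on an open set $\Omega$, the following are equivalent.

\noindent$(i)$ $\f\in\D(\Omega)$.

\noindent$(ii)$ For every ball $B\Subset\Omega$ and every injective holomorphic map $\Phi$ from a neighbourhood of $\ov B$ to $\C^n$, the function $\f\circ\Phi^{-1}$ on $\Phi(B)$ has a subextension in some $\lp_\gamma$.

\noindent$(iii)$ For all such $B$ and $\Phi$, it has a subextension in $PSH(\C^n)$.
\end{cor}
\proof The implication $(i)\Rightarrow(ii)$ is Corollary 5.2 of [CKZ 1], applied on the image of a slightly larger ball. Clearly $(ii)$ implies $(iii)$. By Theorem 5.2, $(iii)$ implies $\f\in\D(B)$ for every ball $B\Subset\Omega$, which is $(i)$. \fin

\noindent{\bf Examples:} Let $\Omega=D_1$. Recall that the Lelong numbers of a function in $\lp_\gamma$ are at most $\gamma$.

1) For $\f=\log|z|$ we have $\tau(\f)=1$, and $\gamma_\Phi(\f)=1$ for every $\Phi$. So the upper bound in Corollary 5.3 is attained.

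2) Let $\f=\max(\log|z_1|,2\log|z_2|,\dots,2\log|z_n|)$. Then $\tau(\f)=2^{n-1}$, and the Lelong number at $0$ is $1$. For any $\Phi\in\U$ there is an affine function $\ell$ with $\ell\circ\Phi=z_1+O(|z|^2)$. Then $\log|\ell\circ\Phi|\le\f+C$ on $D_1$, so $\gamma_\Phi(\f)=1$. Thus the lower bound is attained as well.

3) Special coordinates must be excluded. The function
$$\max(\ep\log|z_1|,\ \ep^{-1}\log|z_2|,\ \log|z_3|,\dots,\log|z_n|)$$
has singular mass $1$ and the subextension $\ep\log|z_1|$.

\section{Global subextension of functions with attenuated singularities}

We return to the problem of El Mir.

\begin{thm}
Let $h:(-\infty,0)\to(-\infty,0)$ be convex and increasing. The following are equivalent.

\noindent$(i)$ $\displaystyle\int_1^\infty|h(-t)|^n\,t^{-2}\,dt<\infty$.

\noindent$(ii)$ For all domains $\omega\Subset\Omega\subset\C^n$, every psh function $v<0$ on $\Omega$ and every $\ep>0$, there is $u\in\lp_\ep$ with $u\le h\circ v$ on $\omega$.

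\noindent$(iii)$ For all such $\omega$, $\Omega$ and $v$, there is $u\in PSH(\C^n)$ with $u\le h\circ v$ on $\omega$.
\end{thm}
\proof Assume $(i)$. We can cover $\ov\omega$ by finitely many balls and add the corresponding subextensions, each normalized to be negative on $\omega$. So we may suppose that $\omega\Subset\Omega$ are balls and that $v\in L^1(\Omega)$.

Put $s_l=|h(-2^l)|$, so that $\sum s_l^n2^{-l}<\infty$. Let $\f_j\in\E_0(\Omega)$ be the envelope of $\max(h\circ v,-j)$ for the pair $(\omega,\Omega)$. We have $\f_j\ge-s_{l+1}$ on $\{v\ge-2^{l+1}\}$, and $\{\f_j<-s_L\}\subset\{v<-2^L\}$. By (\ref{cap}) and (\ref{cln}),
$$\int_{\{\f_j<-s_L\}}(dd^c\f_j)^n\le C\sum_{l\ge L}s_{l+1}^n2^{-l}\le\ep^n$$
for all $j$, once $L$ is large. Theorem 3.1 gives $u_j\in\lp_\ep$ with $\max_{\ov\Omega}u_j=-s_L$ and $u_j\le\f_j$. Then $u=(\limsup u_j)^*$ proves $(ii)$. Clearly $(ii)$ implies $(iii)$.

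Assume $(iii)$. Take $G=D_1$, $\Omega=D_{1/2}$ and $\f=h(\log|z_1|)$. For every $\Phi\in\U$, the function $v=\log|z_1|\circ\Phi^{-1}$ is negative and psh near $\Phi(\ov\Omega)$. So $\f\circ\Phi^{-1}=h\circ v$ has a global subextension from $\Phi(\Omega)$. By Theorem 5.2, $\f\in\D(\Omega)$, and then $|\f|^{n/2}\in W^{1,2}_{loc}$ by (a). In polar coordinates, this says that $g(t)=|h(-t)|^{n/2}$ satisfies $\int_1^\infty g'(t)^2dt<\infty$. Hardy's inequality gives $\int_1^\infty g(t)^2t^{-2}dt<\infty$, which is $(i)$. \fin

\noindent{\bf Remarks:} 1) Suppose that $|h(-t)|=t^{1/n}(\log t)^{-\beta}$ for large $t$. Condition (\ref{AT}) requires $\beta>1$, whereas the exact range is $\beta>1/n$. In particular, there is a holomorphic function $f$ with $df\ne0$ such that $-(-\log|f|)^{1/n}$ has no global subextension from some relatively compact subdomain.

The sufficiency of $(i)$, with an unspecified growth, is essentially known. It comes from combining [CKZ 1] with the criteria for membership in $\D$ due to Bedford ([Be]) and to Benelkourchi, Guedj and Zeriahi ([BGZ]). To our knowledge the necessity is new.

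2) The obstruction in Theorem 5.2 is not detected by Lelong numbers. Li and Xia ([Li-Xi]) constructed a psh function with an isolated singularity, zero Lelong number and Monge-Amp\`ere measure $\delta_0$. In generic coordinates, every subextension of it in $\lp_\gamma$ has $\gamma^n\ge2^{1-n}$.

3) By the first two examples, the generic value of $\gamma_\Phi(\f)$ is not a function of $\tau(\f)$ alone, and we do not compute it for individual $\f$. For many poles of equal weight in the plane, it is Nagata's conjecture that places this value at the upper end of (\ref{main}). Our argument does not recover that statement.

\end{document}
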